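# Sequential Equilibrium in Information Design: A Finite Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes, by finitely many linear conditions, the outcomes of a multi-stage game that are sequential equilibrium outcomes under some information structure. The set of these outcomes can be computed from the game, and a computable number of signals implements all of them. This answers a question of Makris and Renou (2021).

## 1. Introduction

This paper gives a finite procedure that determines which outcomes of a multi-stage game can arise in sequential equilibrium when the players' information is unrestricted.

Suppose that an analyst knows a *base game*, but not everything its players observe. At each stage, they may receive further private signals about states, past actions and one another's signals. Each specification of these signals is an *expansion* of the base game. For static games, Bergemann and Morris (2016) show that one system of linear inequalities, which defines Bayes correlated equilibrium, describes the equilibrium outcomes of all expansions. Makris and Renou (2021), henceforth MR, extend this equivalence to multi-stage games, for Bayes-Nash equilibrium and two versions of perfect Bayesian equilibrium. They leave sequential equilibrium open.

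The difficulty is that an information structure cannot tremble. Every surprise must be attributed to independent mistakes of the players, and the likelihood of a mistake may depend on the player's signal. Two signals that induce the same action can therefore not be merged. There is then no evident limit on the number of useful signals, and no evident way to establish that an outcome is impossible.

Our main result (Theorem 1) is an exact characterization that refers neither to expansions nor to sequences of trembles. An outcome is attainable if and only if it is induced by a *ranked Bayes correlated equilibrium*, a concept defined by finitely many linear feasibility problems. It holds for all finite multi-stage games, without genericity assumptions. Two consequences follow. The closure of the attainable set consists of the Bayes correlated equilibrium outcomes that respect certain mediation ranges (Theorem 2). The attainable set itself, these ranges, and a sufficient number of signals can all be computed (Theorem 3).

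The argument has three steps. The first is preliminary. Using the exponents of Kreps and Wilson (1982), we describe an equilibrium by giving each player one numerical label, which says how unlikely his mistakes are. This only replaces an unbounded search over signals with an unbounded search over labels.

The other two steps remove the labels. The second concerns ties. If two combinations of mistakes are comparably likely, their labels have the same sum, and each player's incentives must hold conditional on his own label. We prove that such labels exist exactly when a condition on their means and a condition on their smallest values hold. The third step concerns a regress. To justify one player's beliefs we may have to introduce more error-prone players, whose beliefs need justification in turn. We give a finite test of whether this regress can be stopped.

Besides MR, the closest work is Sugaya and Wolitzky (2021). They show that, if a mediator may tremble, the sequential equilibrium outcomes of mediated games are the outcomes of canonical Nash equilibria that avoid the codominated actions of Myerson (1986). Theorem 2 is a counterpart for information structures. Its proof borrows from these papers the idea of justifying off-path behavior with a rare auxiliary equilibrium. The next section shows that our ranges can be strictly narrower than those implied by MR's concepts.

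Dhillon and Mertens (1996) discovered that direct recommendations are insufficient when players tremble and the device does not; see also Luo, Qiao and Sun (2022). Gerardi and Myerson (2007) treat a non-trembling mediator in one-shot Bayesian games. Kohlberg and Reny (1997) give a finite test for consistency of beliefs in a *given* game, whereas we quantify over infinitely many games. Finally, our second step is related to joint mixability (Wang and Wang, 2016), which asks when given marginals admit a coupling with constant sum. Here the marginals are unknown and linked by incentive constraints.

## 2. An Introductory Example

***Example 1.*** At the first stage, player 1 chooses *In* or *Out*, while player 2 chooses $N$ or $D$. Player 2 gets $0$ from $N$ and $-1$ from $D$, so he always plays $N$. His action is unobserved.

After *In*, player 3 either guesses player 2's action or hedges. A correct guess pays her $3$, a wrong guess $0$, and hedging $2$. Hedging is thus optimal only if she assigns $D$ a probability in $[1/3,2/3]$. Player 1 gets $0$ from *Out*. After *In*, he gets $-1$ if she hedges and $1$ otherwise.

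MR's concepts sustain *Out*, since player 3 may take *In* as evidence of $D$. No sequential equilibrium of any expansion does so. Suppose that player 1 stays out after every signal. Along a subsequence of trembles, choose a signal after which he is most likely to enter. To deter him, player 3 must hedge with positive probability at some information set that follows this signal, *In* and $N$. The nodes of that information set that follow $D$ are infinitely less likely, so hedging is not optimal there.

Yet *Out* is a limit of sequential equilibrium outcomes. Tell player 1 to enter with probability $\eta$, and to stay out otherwise. After *In*, tell player 3 to hedge if player 1 disobeyed or player 2 played $D$, and to guess $N$ otherwise. Let the first mistake have probability $\varepsilon\eta/(1-\eta)$ and the second have probability $\varepsilon$. When told to hedge, player 3 assigns $D$ limit probability $1/2$, and everybody is willing to obey.

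Now change the game so that player 1 makes the guess himself, with the same guessing payoffs. Player 3 simultaneously decides whether to fight. Fighting costs player 1 four units. It pays player 3 one unit if he hedges and $-1$ otherwise, while not fighting pays her $0$.

MR's concepts still sustain *Out*. In a sequential equilibrium of any expansion, however, player 1 learns nothing from his own mistake, so he assigns $D$ probability zero or one. He never hedges, player 3 never fights, and he always enters. Here *Out* cannot even be approximated. What the designer can achieve thus depends on whether the player who holds a belief is among those who erred. $\blacksquare$

## 3. Multi-stage Games and Expansions

The model is that of MR.

### 3.1. The base game

The base game $\Gamma$ has a set $I$ of $n$ players and $T$ stages. At stage $t$, a state and private base signals are drawn, with probabilities that may depend on the entire past. The players then simultaneously choose actions $a_{i,t}\in A_{i,t}$. All sets are finite.

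A stage-$t$ *history* $y$ records the states and base signals up to $t$ and the actions before $t$. Player $i$ observes his private history $h_i^t$, which consists of his base signals and his own past actions. Let $\chi(y)$ be the product of the probabilities of the chance moves along $y$, and let $Y$ be the set of histories with $\chi(y)>0$. Payoffs depend on the terminal history. An *outcome* is a distribution over terminal histories.

### 3.2. Expansions

An *expansion* consists of finite message sets $M_{i,t}$ and kernels $\xi_t(m_t\mid y,m^{t-1})$. Player $i$ privately observes $m_{i,t}$ before acting at stage $t$. After deleting chance moves of probability zero, we obtain a finite game with perfect recall.

Let $\mathcal{SE}(\Gamma)$ be the set of outcomes of all sequential equilibria of all expansions. We use the one-shot deviation principle: a consistent assessment is sequentially rational if no player gains by changing his action at a single information set (Hendon, Jacobsen and Sloth, 1996).

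A *rule* $f$ assigns a profile of messages to every $y\in Y$. A distribution over finitely many rules defines an expansion: take $\xi_t$ to be the conditional law of $f(y)$ given the messages at the predecessors of $y$. When messages contain recommended actions, the *outcome* of the distribution is the one obtained when everybody obeys.

## 4. Equivalence Theorems

### 4.1. A first equivalence theorem

We first introduce the objects in the characterization. Throughout, $\operatorname{ri}$ denotes relative interior.

***Extended recommendations.*** An extended recommendation to player $i$ at stage $t$ consists of:

- a recommended action $\hat a$;
- a set $B\subseteq A_{i,t}$ containing $\hat a$, read as the list of his optimal actions;
- possibly a *cue*, which names an action other than $\hat a$ and is tagged *interim* or *final*.

A cue indicates which mistake the player will make, should he make one. Let $\mathcal F$ be the finite set of rules that send extended recommendations and never send a player a cue after a final one.

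An *agent* $e$ of player $i$ at stage $t$ is a private history $h_i^t$ together with $t$ extended recommendations. A rule *generates* $e$ if, under that rule, $e$ is what player $i$ observes at some $y\in Y$.

A player has *slipped* if he has disobeyed at least once, and has played the cued action each time he disobeyed. His slip is *unfinished* if the last cue he followed was interim.

***Scenarios.*** A *scenario* is a pair $c=(f,U)$ with $f\in\mathcal F$ and $U\subseteq I$. We also write $U_c$ for $U$.

Let $e$ be an agent of player $i$ at stage $t$. Let $Y(c,e)$ be the set of stage-$t$ histories at which, under $f$, player $i$ observes $e$, the players in $U\setminus\{i\}$ have slipped, and his other opponents have always obeyed. If this set is nonempty, $c$ *reaches* $e$. It reaches $e$ as an *insider* if $i\in U$, and as an *outsider* otherwise.

Let $u_i(f,y,a)$ be player $i$'s expected payoff from $y$ onward if he plays $a$ at $y$ and all other current and future actions are obedient. Let $\hat a$ and $B$ be the current recommended action and list in $e$. Define a vector $g(c,e)$ with coordinates

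$$
g_a(c,e)=\sum_{y\in Y(c,e)}\chi(y)\,[u_i(f,y,\hat a)-u_i(f,y,a)],\qquad a\in A_{i,t},
$$

and one more coordinate $g_0(c,e)$. The latter is the sum of $\chi(y)$ over those $y\in Y(c,e)$ at which some opponent's slip is unfinished. Put

$$
K_e=\{g:\ g_0=0,\quad g_a=0\text{ for }a\in B,\quad g_a>0\text{ for }a\notin B\}.
$$

This is a relatively open convex cone. Its closure is $\bar K_e$.

***The splitting test.*** Let $C$ be a set of scenarios with $|U_c|\ge2$, carrying positive weights $p_c$. A *slot* is a pair $(c,i)$ with $c\in C$ and $i\in U_c$. A scenario and its slots are *large* if $|U_c|\ge3$. Let $Z$ be a closed polyhedral cone of nonnegative vectors indexed by slots, and put $\hat p_{c,i}=p_c$.

If $\hat p\in Z$, let $Z_p$ be the smallest face of $Z$ containing $\hat p$. A *cell* is a pair $(v,v')\in Z_p\times Z_p$ such that $v_{c,i}=v'_{c,j}$ and $v_{c,j}=v'_{c,i}$ whenever $U_c=\{i,j\}$.

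The pair $(p,Z)$ *passes the splitting test* if $\hat p\in Z$ and:

- **(S1)** There is a vector $r$ with $r,\ \hat p-r\in\operatorname{ri}Z_p$ and $\sum_{i\in U_c}r_{c,i}=p_c$ for all $c$.
- **(S2)** The large slots can be ordered so that each large slot $s$ has a cell $(v,v')$ with $v_s>0$ and the following property: if $(c,i)$ is large and $v'_{c,i}>0$, then every slot $(c,j)$ with $j\ne i$ strictly precedes $s$.

An empty $C$ passes the test. Lemma 2 shows that the test holds exactly when we can randomly give the players in each $U_c$ positive labels that add up to one and take finitely many values, in such a way that the constraints $Z$ hold label by label.

To see why (S2) is needed, suppose that each of three players, whatever his label, must consider it possible both that one other player slipped and that two did. Take the smallest label $x$. Its holder has a partner with label $1-x$. That partner must consider a scenario in which two players share $x$, a contradiction.

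***Marked scenarios.*** Fix a strictly increasing chain $C_0\subset\dots\subset C_q$ of sets of scenarios. Scenarios that enter the chain later are read as less likely. A *marked scenario* is a triple $(f,U,V)$ with $(f,U)\in C_q$ and $V\subseteq U$. It reaches the same agents, with the same vectors $g$, as $(f,U)$. The slips of the unmarked players $U\setminus V$ are read as extremely unlikely.

Let $\mathcal L$ and $\mathcal M$ be sets of marked scenarios. Nonnegative weights $w$ on the marked scenarios with $\emptyset\ne V\ne U$ are *justified by* $(\mathcal L,\mathcal M)$ if:

- **(M1)** Suppose that $w(f,U,V)>0$, $U'\subseteq U$, $V'\subseteq V\cap U'$ and $(U',V')\ne(U,V)$. Then $(f,U',V')$ lies in $\mathcal M$ if $V'=V$, and in $\mathcal L$ otherwise.
- **(M2)** For each player $i$ and each of his agents $e$, we have $\sum_{V=\{i\}}w(f,U,V)\,g((f,U),e)\in\bar K_e$, unless a member of $\mathcal M$ with $V=\{i\}$ reaches $e$.
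- **(M3)** Likewise, $\sum_{U\setminus V=\{i\}}w(f,U,V)\,g((f,U),e)\in\bar K_e$, unless a member of $\mathcal L$ with $U\setminus V=\{i\}$ reaches $e$.

For $1\le k\le q$, we construct two sets.

- To obtain $\mathcal L_k$, start with all $(f,U,\emptyset)$ for $(f,U)\in C_q$ and all $(f,U,U)$ for $(f,U)\in C_{k-1}$. Repeatedly add to the current set $\mathcal L$ the support of any weights justified by $(\mathcal L,\mathcal L)$.
- To obtain $\mathcal M_k$, start with $\mathcal L_k$ and all $(f,U,U)$ for $(f,U)\in C_k$. Repeatedly add to the current set $\mathcal M$ the support of any weights justified by $(\mathcal L_k,\mathcal M)$.

Both constructions stop after finitely many steps. Since the conditions are monotone in $(\mathcal L,\mathcal M)$, the order of the additions is irrelevant.

**Definition 1.** A distribution $\nu\in\Delta(\mathcal F)$ is a *ranked Bayes correlated equilibrium* if there is a chain with $C_0=\{(f,\emptyset):\nu(f)>0\}$, and $U\ne\emptyset$ outside $C_0$, that satisfies the following conditions.

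- **(R0)** *Obedience.* If $C_0$ reaches $e$, then $\sum_f\nu(f)\,g((f,\emptyset),e)\in K_e$.
- **(R1)** *Ties.* For each $k\ge1$, if $(f,U)\in C_k$ and $U'\subsetneq U$, then $(f,U')\in C_{k-1}$. Moreover, there are weights $p\ge0$ on $C_k\setminus C_0$, positive on $C_k\setminus C_{k-1}$, such that (with $i$ denoting the player of agent $e$):
  - (a) $\sum_{c:\,i\notin U_c}p_c\,g(c,e)\in K_e$ for each $e$ that is reached as an outsider by the support of $p$ but not by $C_{k-1}$;
  - (b) $\sum_{c:\,U_c=\{i\}}p_c\,g(c,e)\in\bar K_e$ for each $e$;
  - (c) the positive weights on scenarios with $|U_c|\ge2$ pass the splitting test for the cone $Z$ of all $z\ge0$ such that $\sum_{c:\,i\in U_c} z_{c,i}\,g(c,e)\in\bar K_e$ for each $e$ that $C_{k-1}$ does not reach as an insider.
- **(R2)** *Completeness.* Every agent generated by a rule in the support of $\nu$ is reached as an outsider by $C_q$. If $(f,\{i\})\in C_k$, every agent of player $i$ generated by $f$ is reached by a member of $\mathcal M_k$ with $V=\{i\}$.

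Condition (R1) assigns relative probabilities to the scenarios that are tied at each order of likelihood. Condition (R2) ensures that a player who knows he is error-prone can explain everything he might observe, without an infinite regress. Let $\mathcal{RBCE}(\Gamma)$ be the set of outcomes of ranked Bayes correlated equilibria.

**Theorem 1.** *For every finite multi-stage game $\Gamma$,*

$$
\mathcal{SE}(\Gamma)=\mathcal{RBCE}(\Gamma).
$$

The left side is a union over games of unbounded size. On the right side, all index sets are finite and determined by $\Gamma$. The values of $\nu$ enter only the linear condition (R0). The remaining conditions depend only on its support.

### 4.2. Two further theorems

Up to closure, the characterization takes a familiar form. A *plain* rule sends only recommended actions. A *recommendation history* of player $i$ is a pair $(h_i^t,\hat a_i^t)$.

Given a distribution over plain rules, consider the recommendation histories that have positive probability when player $i$'s opponents obey and he takes the past actions recorded in them. The distribution is *obedient* if, at all these histories and for all $i$, the recommended action is optimal when all other current and future actions are obedient. This is a Bayes correlated equilibrium in which obedience remains optimal after a player's own deviations.

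For a set $R$ of recommendation histories, let $\mathcal{BCE}(\Gamma,R)$ be the set of outcomes of obedient distributions whose rules generate only histories in $R$, on and off the path. It is a polytope, and $R$ plays the role of the mediation ranges in MR.

Let $R^*$ consist of the agents generated by rules in the support of some ranked Bayes correlated equilibrium, with lists and cues erased.

**Theorem 2.** *We have*

$$
\operatorname{ri}\mathcal{BCE}(\Gamma,R^*)\subseteq\mathcal{SE}(\Gamma)\subseteq\mathcal{BCE}(\Gamma,R^*).
$$

Once $R^*$ is known, the supremum of a designer's expected payoff over all expansions and sequential equilibria is therefore the value of one linear program. In Example 1, hedging belongs to $R^*$ when player 3 guesses, but not when player 1 does.

**Theorem 3.** *The set $\mathcal{SE}(\Gamma)$ is a finite union of relatively open polytopes. If payoffs and chance probabilities are rational, an algorithm computes:*

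1. *these polytopes and the ranges $R^*$;*
2. *an integer $\bar N$ such that every outcome in $\mathcal{SE}(\Gamma)$ is implemented by sending each player extended recommendations and, at the first stage, one number in $\{0,\dots,\bar N\}$.*

*Whether a rational outcome belongs to $\mathcal{SE}(\Gamma)$ can be decided in nondeterministic exponential time.*

## 5. An Application

MR study a seller who makes one offer to a buyer with valuation $\omega>0$, about which neither has prior information. Offers lie in a finite grid of nonnegative prices, which contains the possible valuations and their mean $\mathbb E\omega$. Let $\omega_L^-$ be the largest offer strictly below the lowest valuation $\omega_L$. Under MR's strongest concept, the attainable buyer and seller payoffs form the triangle with vertices

$$
(0,\mathbb E\omega),\qquad(\mathbb E\omega-\omega_L^-,\ \omega_L^-),\qquad(0,\omega_L^-).
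$$

Their construction lets the buyer infer the state from the deviation of an uninformed seller, which sequential equilibrium forbids. The prediction nevertheless survives up to closure.

**Proposition 1.** *The closure of the set of sequential equilibrium payoffs of all expansions is the same triangle.*

The buyer can guarantee $0$, the seller can secure $\omega_L^-$, and total surplus is at most $\mathbb E\omega$. So all payoffs lie in the triangle. Full information gives the first vertex.

For the second vertex, recommend the offer $\omega_L^-$, and recommend accepting exactly the offers up to $\omega_L^-$. For the third, recommend the offer $\mathbb E\omega$, recommend accepting it with probability $\omega_L^-/\mathbb E\omega$, and treat other offers as before. Both distributions are obedient.

Each of these recommendations is used in one of two sequential equilibria: the full-information one in which an indifferent buyer rejects, or the no-information one in which he accepts. By the construction in Appendix A and Lemma 3, they all belong to $R^*$. Theorem 2 completes the proof.

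## 6. Conclusion

Although direct recommendations do not suffice for sequential equilibrium, its predictions across all information structures admit a finite description and can be computed.

We do not know the exact complexity of the problem, and our bound on the number of signals is computable but not in closed form. We have also not treated mediators who depend on the players' reports. Rationalizability, which MR also mention, is a separate problem; for static games, see Gossner and Veiel (2026).

## Appendices

### A. From equilibria to labels

A *configuration* is a pair $(c,x)$, where $c=(f,U)$ is a scenario and the *labels* satisfy $x_i>0$ for $i\in U$ and $x_i=0$ otherwise. Write $x_V=\sum_{i\in V}x_i$, and call $x_U$ the *total*. A *sub-configuration* removes some players from $U$ and sets their labels to zero. For an agent $e$ of player $i$, the configuration *reaches* $(e,\ell)$ if $c$ reaches $e$ and $x_i=\ell$.

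A *system* is a finitely supported weight function $\lambda\ge0$ on configurations, whose support is closed under taking sub-configurations. Its *base* is its restriction to $U=\emptyset$.

If the support reaches $(e,\ell)$, the *leading sum* at $(e,\ell)$ is $\sum\lambda(c,x)g(c,e)$, taken over the configurations of least total among those in the support that reach $(e,\ell)$. The system is:

- *obedient* if each leading sum lies in $K_e$ when $\ell=0$, and in $\bar K_e$ when $\ell>0$;
- *complete* if, whenever $((f,U),x)$ is in the support and $f$ generates an agent $e$ of player $i$, the support reaches $(e,x_i)$.

**Lemma 1.** *An outcome belongs to $\mathcal{SE}(\Gamma)$ if and only if it is the outcome of some $\nu\in\Delta(\mathcal F)$ that is the base of a complete obedient system.*

*Proof.* $(\Rightarrow)$ Let $(\sigma,\beta)$ be a sequential equilibrium of an expansion, generated by completely mixed profiles $\sigma^k$. A *move* is an information set together with an action. It is a *mistake* if $\sigma$ gives it probability zero.

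We first recall the representation of Kreps and Wilson (1982). Consider the following linear forms in the vector $-\log\sigma^k$: its coordinates, and the differences between its sums along the paths to any two nodes. Pass to a subsequence along which all these forms converge in $[-\infty,\infty]$.

Let $\alpha^k$ be the orthogonal projection of $-\log\sigma^k$ on the subspace where all forms with finite limits vanish. These forms determine the remainder $-\log\sigma^k-\alpha^k$, which therefore converges, say to $-\log\kappa$. For large $k$, each other form has at $\alpha:=\alpha^k$ the sign of its limit.

Thus $\alpha>0$ at mistakes, while $\alpha=0$ and $\kappa=\sigma$ at other moves. The belief at an information set is concentrated on the nodes that minimize the sum of $\alpha$ along the path. On those nodes it is proportional to the chance probability times the product of $\kappa$. By perfect recall, the player's own moves can be omitted from the sum and the product.

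We now draw a random rule. Proceeding along $Y$, draw messages from $\xi$ at each history, and draw recommended actions from $\sigma$ at the resulting information sets. Let each list $B$ be the set of actions that are optimal at that information set, given $\beta$ and continuation $\sigma$.

Independently, draw for each player $i$ a *target* $\tau_i$, uniformly from his set $\mathcal T_i$ of mistakes. By perfect recall, $\tau_i$ ends a unique sequence of his own moves. Whenever he is at the information set of a mistake in this sequence, cue that mistake. Tag the cue final only for $\tau_i$ itself. Let $\bar\alpha(\tau_i)$ and $\bar\kappa(\tau_i)$ be the sum of $\alpha$ and the product of $\kappa$ over the mistakes in the sequence. A player with $\mathcal T_i=\emptyset$ receives no cues and never belongs to $U$ below.

Erasing the original messages leaves a random rule $\tilde f\in\mathcal F$. Define

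$$
\lambda((f,U),x)=\mathbb E\Big[\mathbf 1\{\tilde f=f\}\prod_{i\in U}|\mathcal T_i|\,\bar\kappa(\tau_i)\,\mathbf 1\{\bar\alpha(\tau_i)=x_i\}\Big].
$$

This is a system. Its base is a probability distribution with the same outcome as $\sigma$.

Fix a player $i$, his target, an original information set $J$, and a possible sequence of recommended actions along the path to $J$. These data determine an agent $e$. We compute their contribution to the sums at $e$.

Consider a node of $J$. It is counted exactly when $U\setminus\{i\}$ is the set of opponents who made mistakes on the way, all their mistakes were cued, and all other moves of opponents were recommended. In that case $x_{U\setminus\{i\}}$ is at least the sum of $\alpha$ over the opponents' moves. Equality holds exactly when each of these opponents has his last mistake as his target, that is, when no slip is unfinished.

Every node of $J$ is counted with equality for exactly one choice of these targets. Its weight is then its chance probability times the product of $\kappa$ over the opponents' moves, up to a factor common to $J$.

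The terms of least total therefore reproduce $\beta(\cdot\mid J)$ and contain no unfinished slip. Obedient continuation play has the law of $\sigma$. Hence these terms add up to a vector in $K_e$.

Every leading sum is a sum of such vectors, so $\lambda$ is obedient. Every agent generated by $\tilde f$ comes from data of the above kind, and we have just shown that it is reached with the same target of player $i$. So $\lambda$ is complete.

$(\Leftarrow)$ Let $\lambda$ be complete and obedient, with base $\nu$. For small $\delta>0$, put

$$
P((f,U),x)=\sum(-1)^{|U'\setminus U|}\,\delta^{x'_{U'}}\,\lambda((f,U'),x'),
$$

where the sum runs over the configurations having $((f,U),x)$ as a sub-configuration, itself included. Proper extensions have larger totals. Thus $P$ is positive on the support of $\lambda$ and zero elsewhere.

By inclusion–exclusion, the $P$-mass of all extensions of $(c,x)$ is $\delta^{x_U}\lambda(c,x)$. In particular, $P$ is a probability distribution with marginal $\nu$ on rules. The designer draws a configuration from $P$, privately tells each player his label, and follows its rule. We show that always obeying is a sequential equilibrium.

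Choose $\bar x$ larger than every total. Choose $\gamma>0$ such that $nT\gamma$ is smaller than every positive label and every gap between distinct totals.

Consider a player with label $x_i>0$ who has so far disobeyed only by following cues. Let him follow a cue at stage $t$ with the probability that brings the product of the probabilities of his disobedient actions to

$$
\varepsilon^{x_i-\gamma(T+1-t)}\ \text{ for an interim cue},\qquad \varepsilon^{x_i}\ \text{ for a final cue}.
$$

These exponents are positive and increase along any play, so each such probability vanishes with $\varepsilon$. Give every other disobedient action probability $\varepsilon^{\bar x}$. The resulting strategies are completely mixed and converge to obedience.

By completeness, each information set $(e,\ell)$ is reached by the support of $\lambda$. Histories that include an opponent's action of probability $\varepsilon^{\bar x}$ are thus negligible there. By the choice of $\gamma$, so are those arising from configurations whose total is not least. Since the leading sum has $g_0=0$, the remaining histories contain no unfinished slip.

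If $\ell>0$, the vector of losses from one-shot deviations under the limit belief is therefore a positive multiple of the leading sum. It is nonnegative.

If $\ell=0$, we must also condition on player $i$ having label zero. The vector of losses is then a positive multiple of

$$
G_0-\sum_{\ell'>0}\delta^{\ell'}G_{\ell'}.
$$

Here $G_0\in K_e$ is the leading sum at $(e,0)$, attained at some total $N$, and $G_{\ell'}$ is the sum over configurations of total $N+\ell'$ that reach $(e,\ell')$. By closure under sub-configurations, $(e,\ell')$ is not reached at a smaller total. So $G_{\ell'}$ is zero or a leading sum, and it lies in the span of $K_e$. Since $K_e$ is relatively open, the displayed vector lies in $K_e$ for small $\delta$. $\blacksquare$

### B. The splitting lemma

Take $C$, $p$ and $Z$ as in the splitting test. A *splitting* is a finitely supported weight function $Q\ge0$ on configurations $(c,x)$ of total one, with $c\in C$, such that $\sum_xQ(c,x)=p_c$ for all $c$ and

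$$
z(u)\in Z\ \text{ for all }u\in(0,1),\qquad\text{where } z_{c,i}(u)=\sum_{x:\,x_i=u}Q(c,x).
$$

**Lemma 2.** *A splitting exists if and only if $(p,Z)$ passes the splitting test. Its labels can then be chosen rational.*

*Proof.* $(\Rightarrow)$ The vectors $z(u)$ add up to $\hat p$, so they lie in $Z_p$. Put $r=\sum_u u\,z(u)$. Both $r$ and $\hat p-r$ are strictly positive combinations of the same vectors as $\hat p$. This gives (S1).

Order the large slots $s$ by the smallest label $u_s$ they receive. The pair $(z(u_s),z(1-u_s))$ is a cell. If a large slot $(c,i)$ receives the label $1-u_s$, the other labels in that configuration are smaller than $u_s$. This gives (S2).

$(\Leftarrow)$ We look for a splitting on a fine grid. If there is none, duality provides a certificate. We show that normalized certificates must approach a space of trivial ones, first weakly and then uniformly, which is impossible.

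*Step 1: duality.* Rank the large slots in rounds. In round $\rho=1,2,\dots$, give rank $\rho$ to each unranked slot that has a cell as in (S2), with "strictly precedes" meaning "was ranked in an earlier round". By (S2), every large slot $s$ receives a rank $\rho(s)$. If $(v,v')$ is its cell, all large slots in the support of $v$ have rank at most $\rho(s)$.

Let $N$ be a large odd integer. Call a labelling of a large scenario $c$ *admissible* if it consists of integers $x_i\ge n^{\rho(c,i)}$ that add up to $N$. Let $D_s$ be the interval of integers that slot $s$ can receive. It omits a bounded number of elements of $\{1,\dots,N\}$.

A cell $(v,v')$ is *admissible at* a positive integer $u<N/2$ if, for all large $s$, $v_s>0$ implies $u\in D_s$ and $v'_s>0$ implies $N-u\in D_s$.

Consider the following linear problem. Choose nonnegative weights on admissible labellings, and one admissible cell $(v(u),v'(u))$ for each $u<N/2$, so that:

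- each large slot $s$ has mass $v_s(u)$ at label $u$ and mass $v_s'(u)$ at label $N-u$;
- each large scenario $c$ has mass $p_c$;
- $\sum_u[v_{c,i}(u)+v_{c,j}(u)]=p_c$ whenever $U_c=\{i,j\}$.

A solution yields a rational splitting. Indeed, for $U_c=\{i,j\}$, put weight $v_{c,i}(u)$ on $(x_i,x_j)=(u,N-u)$ and weight $v_{c,j}(u)$ on $(N-u,u)$. Then divide all labels by $N$.

Suppose that the problem is infeasible for all large odd $N$. Farkas' lemma gives $b\in\mathbb R^C$ and functions $\varphi_s:D_s\to\mathbb R$, for large $s$, such that $p\cdot b<0$,

$$
\sum_{i\in U_c}\varphi_{c,i}(x_i)\le b_c \tag{1}
$$

for all admissible labellings, and

$$
\Phi_u(v,v'):=\sum_{s\text{ large}}\big[v_s\varphi_s(u)+v'_s\varphi_s(N-u)\big]+\sum_{c:\,|U_c|=2}b_c\sum_{i\in U_c}v_{c,i}\ \ge 0 \tag{2}
$$

for all cells admissible at $u$.

A labelling has at most one label above $N/2$. We may therefore raise each value $\varphi_s(x)$ with $x>N/2$ until (1) binds for some labelling that gives $s$ the label $x$. This preserves (2).

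The *continuous versions* of (1) and (2) are obtained by taking $N=1$ and allowing all nonnegative real labels adding up to one, all $u\in[0,1]$, and all cells. Let $\Lambda$ be the finite-dimensional space of pairs $(\psi,b)$ in which each $\psi_s$ is affine, $p\cdot b=0$, and both continuous versions hold with equality. We evaluate its elements on the grid at $x/N$.

Subtracting an element of $\Lambda$ preserves all the properties of a certificate. No certificate lies in $\Lambda$, because $p\cdot b<0$. We can thus choose certificates $(\varphi^N,b^N)$ whose supremum norm and whose distance from $\Lambda$ are both one.

View each $\varphi_s^N$ as a step function on $(0,1)$, equal to zero where it is undefined. Along a subsequence, $b^N\to b$ and $\varphi^N_s\to\varphi_s$ in the weak-star topology of $L^\infty(0,1)$. Then $p\cdot b\le0$.

Testing against nonnegative continuous functions with compact support shows that the continuous version of (1) holds almost everywhere on the simplex. Likewise, (2) holds for each cell and almost every $u<1/2$. It extends to almost every $u\in(0,1)$, because $(v',v)$ is a cell whenever $(v,v')$ is.

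*Step 2: boundary values.* Let $\epsilon_R=e^{-\theta}$, with $\theta$ uniform on $[R,2R]$. Along a subsequence $R\to\infty$, define

$$
\varphi_s(0)=\lim\mathbb E\,\varphi_s(\epsilon_R),\qquad \varphi_s(1)=\lim\mathbb E\,\varphi_s(1-\epsilon_R).
$$

Then (2) holds at $u=0$. We claim that (1) holds at every vertex of the simplex and almost everywhere on every face.

Take a vertex, or draw a point from a continuous density with compact support in the relative interior of a face. Replace each zero coordinate $j$ by $\eta_j\epsilon_R$, where the $\eta_j$ are independent and uniform on $[1,2]$. Subtract their sum from one positive coordinate. For large $R$, the resulting point has a density on the simplex, so (1) holds in expectation.

Multiplying $\epsilon_R$ by an independent factor in $[1,2n]$ changes its law by at most $\log(2n)/R$ in total variation. If the face is not a vertex, the law of the perturbed positive coordinate also converges in total variation to the unperturbed one. Letting $R\to\infty$ proves the claim.

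*Step 3: the limit lies in $\Lambda$.* By (S1), $(\hat p-r,r)$ lies in the relative interior of the cone of cells, and all coordinates of $r$ are positive. Multiply (1) at the $i$-th vertex of a large scenario $c$ by $r_{c,i}$, and add over $(c,i)$. This gives

$$
0\le\Phi_0(\hat p-r,r)\le p\cdot b\le0.
$$

Hence $p\cdot b=0$, all the vertex inequalities bind, and $\Phi_0$ vanishes on all cells.

Put $\psi_s(x)=(1-x)\varphi_s(0)+x\varphi_s(1)$. Then $(\psi,b)$ satisfies (1) with equality. Its value in (2) is $(1-u)\Phi_0(v,v')+u\Phi_0(v',v)=0$. So $(\psi,b)\in\Lambda$.

Subtract $(\psi,b)$ from the limit and from every certificate. The certificates remain bounded and at distance one from $\Lambda$. The limit now has $b=0$ and zero boundary values. We show that it vanishes. All statements in the rest of this step hold almost everywhere.

On edges, (1) reads $\varphi_{c,i}(u)+\varphi_{c,j}(1-u)\le0$. Adding over large $c$ and ordered pairs $i\ne j$, with weights $p_c/(|U_c|-1)$, gives $\Phi_u(\hat p,\hat p)$, which is nonnegative. So all these inequalities bind. Since $|U_c|\ge3$, the functions $\varphi_{c,i}$ all equal one function $\phi_c$, and $\phi_c(1-u)=-\phi_c(u)$.

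It follows that

$$
0\le\Phi_u(\hat p-r,r)=\sum_{c\text{ large}}(|U_c|-2)\,p_c\,\phi_c(u).
$$

The right side changes sign when $u$ is replaced by $1-u$, so it is zero.

On two-dimensional faces, (1) reads $\phi_c(x)+\phi_c(y)\le\phi_c(x+y)$. A strictly positive combination of the $\phi_c$ vanishes, so each of these inequalities binds. Differentiating in $x$ and $y$, in the sense of distributions, gives $\phi_c''=0$. An affine function that is additive and satisfies $\phi_c(1-u)=-\phi_c(u)$ is zero.

*Step 4: uniform convergence.* We now have $b^N\to0$ and $\varphi^N_s\to0$ weak-star. Below, $o(1)$ is uniform over labels.

Fix a large slot $(c,i)$ and a label $u<N/2$ in its domain. Average (1) over all admissible labellings with $x_i=u$. At least two other players share $N-u$. The rescaled label of each has a step density that is uniformly bounded and is monotone on its support. These densities form a relatively compact subset of $L^1$, on which weak-star convergence of a bounded sequence is uniform. Therefore

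$$
\varphi_s^N(u)\le o(1)\qquad\text{for all large }s\text{ and all }u\in D_s,\ u<N/2. \tag{3}
$$

We prove the matching lower bound by induction on $\rho(s)$. Let $(v,v')$ be the cell that ranked $s$, and let $n^{\rho(s)}\le u<N/2$. This cell is admissible at $u$. Indeed, large slots in the support of $v$ have rank at most $\rho(s)$. For a large slot $(c,i)$ in the support of $v'$, the minimal labels of the other slots of $c$ add up to at most $(n-1)n^{\rho(s)-1}\le u$.

For such a slot $(c,i)$, inequality (1) and the induction hypothesis give $\varphi^N_{c,i}(N-u)\le o(1)$. Together with (3), this bounds every term of (2) above by $o(1)$. Since $v_s>0$, we get $\varphi_s^N(u)\ge-o(1)$.

Thus $\varphi^N\to0$ uniformly on labels below $N/2$. The binding inequalities from Step 1 extend this to labels above $N/2$. This contradicts the fact that the certificates are at distance one from $\Lambda$. $\blacksquare$

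### C. Proof of Theorem 1

By Lemma 1, it suffices to prove the following.

**Lemma 3.** *A distribution $\nu$ is the base of a complete obedient system if and only if it is a ranked Bayes correlated equilibrium. The labels can then be chosen to be integers.*

*Proof.* $(\Rightarrow)$ Let $\lambda$ be such a system. For each scenario in its support, consider the least total with which it appears. Let $0=N_0<\dots<N_q$ be the distinct values, and let $C_k$ contain the scenarios whose least total is at most $N_k$. Every configuration of total below $N_k$ has its scenario in $C_{k-1}$.

Condition (R0) is obedience at total zero. The first part of (R1) follows from closure under sub-configurations.

For the rest of (R1), let $p_c$ be the weight of scenario $c$ at total $N_k$. The sums in (a) are leading sums at $(e,0)$. Those in (b) are zero or leading sums at $(e,N_k)$. If $C_{k-1}$ does not reach $e$ as an insider, then no pair $(e,\ell)$ with $\ell>0$ is reached below total $N_k$. Hence the configurations of total $N_k$ with $|U|\ge2$ form a splitting, once their labels are divided by $N_k$. Lemma 2 gives (c).

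For (R2), we claim that for each $((f,U),x)$ in the support and each $V\subseteq U$,

$$
x_V<N_k\ \Rightarrow\ (f,U,V)\in\mathcal L_k,\qquad\quad x_V\le N_k\ \Rightarrow\ (f,U,V)\in\mathcal M_k. \tag{4}
$$

We prove the first implication and then the second, each by lexicographic induction on $(N,u)=(x_U,x_V)$. The cases $V=\emptyset$ and $V=U$ hold by construction.

Otherwise, give each marked scenario the combined weight $w$ of its configurations with $x_U=N$ and $x_V=u$. We check that $w$ is justified, by $(\mathcal L_k,\mathcal L_k)$ for the first implication and by $(\mathcal L_k,\mathcal M_k)$ for the second.

- The marked scenarios in (M1) come earlier in the induction. Those with $V'\ne V$ have $x_{V'}<N_k$.
- The sum in (M2) runs over the configurations of total $N$ that reach $(e,u)$. It lies in $\bar K_e$ unless $(e,u)$ is reached at a smaller total. In that case, marking player $i$ in the earlier configuration gives the required exception.
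- The sum in (M3) runs over the configurations of total $N$ that reach $(e,N-u)$. If this pair is reached at a smaller total, mark every player but $i$ in the earlier configuration. The marked labels add up to less than $u$, so this gives the required member of $\mathcal L_k$.

This proves (4).

The first part of (R2) is completeness at label zero. If $(f,\{i\})\in C_k$, this scenario appears with a label $\ell\le N_k$. By completeness, $(e,\ell)$ is reached for each agent $e$ of player $i$ generated by $f$. Applying (4) with $V=\{i\}$ gives the second part.

$(\Leftarrow)$ We temporarily allow labels in an ordered vector space over $\mathbb Q$. Four operations produce obedient systems.

- *Adding* obedient systems. Each leading sum of the result is a sum of leading sums.
- *Rescaling* rational labels by a common positive element.
- *Raising.* Let $X$ be a finite set of positive labels containing those of $\lambda$. For $x'$ with positive labels in $X$, put $\lambda'(c,x')=\sum_{x\le x'}\lambda(c,x)$. A term in which an opponent's label has been raised is never leading. So each leading sum of $\lambda'$ at $(e,\ell')$ is a sum of leading sums of $\lambda$, at pairs $(e,\ell)$ with $0<\ell\le\ell'$ or $\ell=\ell'=0$.
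- *Patching.* Let $Q$ be weights on finitely many configurations with a common total $N>0$. Suppose that each of their proper sub-configurations belongs to an obedient system. Suppose also that each pair $(e,\ell)$ reached by $Q$ either has its $Q$-sum in the required cone or is *pre-empted*, meaning that some obedient system reaches it at a total below $N$. Then the sum of $Q$ and all these systems is an obedient system.

All the systems below are built from $\nu$ by these operations, so their bases are positive multiples of $\nu$.

*Step 1: realizing the ties.* For each $k$, we construct an obedient system $\lambda_k$ with rational labels whose scenarios are exactly those of $C_k$. For $k\ge1$, scenarios outside $C_{k-1}$ will appear only with total one. By (R0), we can take $\lambda_0=\nu$.

Given $\lambda_{k-1}$, we can shrink its labels and then raise them. So every configuration with a scenario in $C_{k-1}$ and rational labels belongs to an obedient system with rational labels and scenarios in $C_{k-1}$.

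Use Lemma 2 to spread the weights $p$ of (R1) over rational labels of total one, giving the label one when $|U|=1$. Call the result $Q$. Its proper sub-configurations have scenarios in $C_{k-1}$.

Suppose that $Q$ reaches $(e,\ell)$. If $\ell=1$, condition (b) applies. Suppose that $\ell<1$ and that a scenario in $C_{k-1}$ reaches $e$ in the same capacity, insider or outsider. Giving $e$'s player the label $\ell$ and the other players in that scenario small labels then pre-empts $(e,\ell)$. In the remaining cases, (a) or (c) applies. Patching $Q$ and adding $\lambda_{k-1}$ gives $\lambda_k$.

*Step 2: separating the orders.* Take labels in the vector space with basis $t_1,\dots,t_{q+1}$, ordered lexicographically so that each $t_k$ is positive and exceeds every multiple of its predecessors. Put $t_0=0$. A label is *huge* if its coefficient on $t_{q+1}$ is positive.

A system is *legal* if it is obedient, its scenarios lie in $C_q$, and scenarios in $C_k\setminus C_{k-1}$ appear only with totals at least $t_k$. Adding and raising preserve legality. So does patching with legal systems, when $Q$ has a huge total and scenarios in $C_q$. A configuration is *available* if it belongs to the support of a legal system. We record two facts.

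**(F1)** If $c\in C_j$ and all its positive labels exceed every multiple of $t_j$, the configuration is available. For $j=0$, use $\nu$. Otherwise, rescale $\lambda_j$ by a large integer multiple of $t_j$ and raise.

**(F2)** Each $c\in C_k\setminus C_0$ is available with some labels that are rational multiples of $t_k$ and add up to $t_k$. If $c\in C_{k-1}$, use (F1). Otherwise, rescale $\lambda_k$ by $t_k$. For each $k$ and $c$, fix such labels and call them *designated*.

*Step 3: realizing the marked scenarios.* Fix $k$, and call a label *small* if it is a positive rational multiple of $t_k$. We claim that:

- each member $(f,U,V)$ of $\mathcal L_k$ is available with any small labels on $V$ and any huge labels on $U\setminus V$;
- each member of $\mathcal M_k$ is available with the designated labels of $(f,V)$ on $V$ and any huge labels on $U\setminus V$.

The designated labels exist when $V\neq\emptyset$, because (M1) with $U'=V'=V$ ensures that $(f,V)\in C_k$. We argue by induction along the construction of $\mathcal L_k$ and then of $\mathcal M_k$. Facts (F1) and (F2) cover the starting scenarios.

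Suppose that the support of $w$ is added. Fix one of its members, with labels as in the claim. Let its marked labels add up to $u$ and its unmarked labels to $h$. Label the other members of the support so that they have the same two sums, using small labels on $V$ and huge labels elsewhere. In the construction of $\mathcal M_k$, use designated labels, so that $u=t_k$.

This turns $w$ into weights $Q$ on configurations of total $u+h$. By (M1) and the induction hypothesis, all proper sub-configurations are available. Suppose that a member $(f,U,V)$ reaches an agent $e$ of player $i$. There are four cases.

1. *$V=\{i\}$.* His label is $u$, and no other case gives him that label. Either (M2) puts the $Q$-sum in $\b K_e$, or an earlier member with $V=\{i\}$ reaches $e$. In the latter event, label that member with $u$ for player $i$ and with huge labels adding up to less than $h$. This pre-empts $(e,u)$.
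2. *$U\setminus V=\{i\}$.* His label is $h$, and no other case gives him that label. Either (M3) puts the $Q$-sum in $\bar K_e$, or an already treated member of $\mathcal L_k$ with $U\setminus V=\{i\}$ reaches $e$. Label that member with $h$ for player $i$ and with small labels adding up to less than $u$. This pre-empts $(e,h)$.
3. *$i\in V$ and $|V|\ge2$.* By (M1), $(f,U,\{i\})$ is an already treated member of $\mathcal L_k$. Keep player $i$'s label and give the others huge labels adding up to $h/2$. This pre-empts his pair.
4. *$i\notin V$ and some other player in $U$ is unmarked.* The labels of his opponents have a huge sum. Keep his label and give the other players in $U$ huge labels with a smaller sum. By (F1), this pre-empts his pair.

Patching proves the claim.

*Step 4: completeness.* By (F1), each scenario in $C_q$ appears in a legal system. By (R2) and Step 3, whenever $(f,\{i\})\in C_k$ and $f$ generates an agent $e$ of player $i$, some legal system reaches $(e,t_k)$. Add these finitely many systems and $\nu$. Then raise the sum, taking $X$ to be the set of positive labels that it uses.

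The result is legal, and we show that it is complete. Suppose that $((f,U),x)$ is in its support and that $f$ generates an agent $e$ of player $i$.

If $x_i=0$, then $(f,\emptyset)\in C_0$, and the first part of (R2) shows that $(e,0)$ is reached. If $x_i>0$, the sub-configuration with $U=\{i\}$ is in the support. Let $k$ be the first index with $(f,\{i\})\in C_k$. Legality gives $x_i\ge t_k$. Since $(e,t_k)$ was reached before raising, $(e,x_i)$ is reached afterwards.

Finally, replace each $t_k$ by $A^k$, for a large integer $A$. This preserves the finitely many comparisons among labels and totals. Clear denominators, and multiply all weights by a constant so that the base is $\nu$. $\blacksquare$

### D. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Erase lists and cues from a ranked Bayes correlated equilibrium. Adding (R0) over the agents that are merged shows that the resulting distribution is obedient. It respects $R^*$ by definition. With Theorem 1, this gives the second inclusion.

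For the first inclusion, note that an average of complete obedient systems is complete and obedient. By Lemma 3, there is thus one such system whose base is a probability distribution and generates every history in $R^*$. Let $P^*$ be the distribution built from it in the proof of Lemma 1, and let $\mu^*$ be its outcome.

Take $\mu\in\mathcal{BCE}(\Gamma,R^*)$, induced by an obedient distribution $\nu$, and take $\eta\in(0,1)$. With probability $\eta$, the designer uses $P^*$. Otherwise he uses $\nu$ and gives everyone the label zero. Players with label zero are told only their label and their recommended actions. Use the same trembles as before, which for these players do not depend on lists or cues.

The beliefs of players with positive labels are unchanged. An information set with label zero merges one or more information sets of the expansion defined by $P^*$, and possibly some nodes arising from $\nu$.

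Among the nodes arising from $\nu$, those at which an opponent has disobeyed have probability $O(\varepsilon^{\bar x})$ and are negligible. The others jointly make obedience optimal, because $\nu$ is obedient. So the limit belief is a mixture of beliefs under which obedience is optimal. Hence $(1-\eta)\mu+\eta\mu^*\in\mathcal{SE}(\Gamma)$.

Since $\mu^*\in\mathcal{BCE}(\Gamma,R^*)$, every point in the relative interior of this polytope has that form. $\blacksquare$

*Proof of Theorem 3.* Call a subset of $\mathcal F$ *viable* if it is the support of a ranked Bayes correlated equilibrium. For each viable subset, the distributions with that support that satisfy (R0) form a relatively open polytope. All of them are ranked Bayes correlated equilibria, since (R1) and (R2) do not involve the values of $\nu$. A linear image of a relatively open polytope is again one. Theorem 1 gives the first statement.

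To test viability, enumerate the chains. For each $k$, also enumerate the support of $p$ and the set of inequalities defining $Z$ that bind at $\hat p$. The latter determines $Z_p$.

Conditions (R0), (a), (b) and (S1), and the requirement $\hat p\in\operatorname{ri}Z_p$, are then systems of rational linear equations and weak or strict inequalities. Condition (S2) is checked in rounds, as in Appendix B, with one linear program per slot and round. The sets $\mathcal L_k$ and $\mathcal M_k$ are computed with one linear program per marked scenario and round. This determines the viable subsets, the polytopes and $R^*$.

The number of scenarios is at most exponential in the size of the explicitly given game. The enumerated objects have size polynomial in this number, and so do the linear programs and their count. To decide membership of a given outcome, guess these objects and add the equations for the outcome to (R0). This takes nondeterministic exponential time.

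Finally, fix a viable subset. For $N=1,2,\dots$, search for a complete obedient system with integer labels at most $N$ whose base has that support. For each $N$, this amounts to finitely many linear feasibility problems, one per candidate support of the system. By Lemma 3, the search terminates.

The base of the system found can be replaced by any distribution with the same support that satisfies (R0), because no leading sum mixes configurations with different totals. Let $\bar N$ be the largest value of $N$ obtained over all viable subsets. The construction in Lemma 1 then implements every outcome in $\mathcal{SE}(\Gamma)$ with labels in $\{0,\dots,\bar N\}$. $\blacksquare$
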